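\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GW}{\mathbb{G}W}
\newcommand{\GR}{\mathbb{GR}}
\newcommand{\KR}{\mathbb{KR}}
\newcommand{\KO}{\mathbb{KO}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\map}[1]{\xrightarrow{\ #1\ }}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notations}{Notation}

\begin{document}
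\title[Hurwitz--Radon matrices and Witt groups]
{Hurwitz--Radon matrices and the Witt group of real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karoubi, Schlichting and Weibel proved that, for a variety $V$ over $\R$,
the kernels and cokernels of the maps $W(V)\to WR(V_\C)\to KO(V_\R)$ are
killed by explicit powers of $2$ depending only on $\dim V$. We give a short
proof of this theorem, with smaller exponents for the first map.

Both bounds come from the Hurwitz--Radon matrices on a sphere with its
antipodal involution. They take the place of the periodicity elements in
higher Witt groups used in the original proof. We also include a direct proof
of Brumfiel's theorem for quasi-projective varieties.
\end{abstract}
\maketitle
\tableofcontents

Let $V$ be a variety of dimension $d$ over $\R$. Over the space $V_\R$ of real
points, a nondegenerate symmetric form on $V$ splits into a positive and a
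negative part, and their difference defines the signature
$W(V)\to KO(V_\R)$. For affine $V$, Mah\'e \cite{Mahe} showed that the ranks
obtained in this way have finite index in $H^0(V_\R,\Z)$, answering a question
of Knebusch. Brumfiel \cite{Br84,Br87} then showed that the kernel and
cokernel of the signature are $2$-primary torsion groups.

Karoubi, Schlichting and Weibel \cite{KSW} made this quantitative. They
factored the signature as
\[
W(V)\map{\theta}WR(V_\C)\map{\rho}KO(V_\R),
\]
where $WR(V_\C)$ is the Witt group of Atiyah's Real vector bundles \cite{At}
on the space of complex points. Let $f(n)$ count the integers $i$ with
$0<i\le n$ and $i\equiv0,1,2,4\pmod 8$, and put $m=\lceil(d-2)/8\rceil$.
Their main result \cite[8.4, 7.4, 8.6]{KSW} is that the kernels and cokernels
of $\theta$, $\rho$ and $\rho\theta$ have exponents $2^{4m+2}$, $2^{f(2d)+1}$
and $2^{4m+f(2d)+3}$ respectively; the first bound also holds for
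skew-symmetric forms and for co-Witt groups. Jacobson \cite{Jac} bounded the
torsion in the Witt groups of smooth varieties by another method. For surfaces
see \cite{KW2}, and for recent work on the unramified Witt group see \cite{BL}.

We shall prove the following statement. Set
\[
k=k(d)=\begin{cases}0,& d\le2,\\ f(d-3)+1,& d\ge3.\end{cases}
\]

\begin{maintheorem}
Let $V$ be a quasi-projective variety of dimension $d$ over $\R$, possibly
singular, and let $\eps=\pm1$.
\begin{enumerate}
\item[(a)] The kernel and cokernel of
$\theta:{}_\eps W(V)\to{}_\eps WR(V_\C)$ have exponent $2^{k+1}$. For the map
${}_\eps W'(V)\to{}_\eps WR'(V_\C)$ of co-Witt groups, the kernel has exponent
$2^{k+1}$ and the cokernel has exponent $2^{k+2}$.
\item[(b)] The kernel and cokernel of $\rho:WR(V_\C)\to KO(V_\R)$ have
exponent $2^{f(2d)+1}$.
\item[(c)] The kernel and cokernel of the signature $W(V)\to KO(V_\R)$ have
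exponent $2^{k+f(2d)+2}$.
\end{enumerate}
\end{maintheorem}

For $d\ge3$ we have $k\le f(8m-1)+1=4m$, and for $d\le 2$ we have $k=m=0$.
So the theorem contains all the bounds quoted above. It also contains the
refinements for $\theta$ obtained case by case in \cite[8.7--8.13]{KSW}:
\[
\begin{array}{c|ccccccccc}
d&2&3&4&5,6&7\text{--}10&11&12&13,14&15\text{--}18\\ \hline
\text{\cite{KSW}}&2&32&32&32&64&256&256&1024&1024\\
2^{k+1}&2&4&8&16&32&64&128&256&512
\end{array}
\]

The proof studies one element, $z=\form1-\form{-1}$, which acts as $2$ on Witt
groups. The Hurwitz--Radon matrices show that $2^{f(n)}z$ vanishes on the
sphere $S^n$ with its antipodal involution. The space $V_\C-V_\R$ maps
equivariantly to $S^{2d}$, and this gives (b). For (a), the difference between
algebraic and topological Hermitian $K$-theory is, mod $2^\nu$, the homotopy
fixed point spectrum of a spectrum with no homotopy above degree $d-3$. A
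homotopy fixed point of such a spectrum is determined by its restriction to
$S^{d-3}\subset S^\infty$, so the same matrices apply.

The original argument instead proves a bound for the higher Witt groups $W_n$
with $n$ large, and carries it down to $n=0$ using periodicity elements in the
higher Witt groups of $\Z[1/2]$. Those elements are constructed from the
Berrick--Karoubi computation of $GW_*(\Z[1/2])$ and from Karoubi's $12$-term
sequence. None of this is needed here. We also dispense with equivariant and
quaternionic $K$-theory, with Adams' computation of $KO(\RP^n)$, and with the
real \'etale topology and $\mathbb G_m$-stabilization used in \cite[\S6]{KSW}
for Brumfiel's theorem. We do rely on the same two deep theorems as
\cite{KSW}: the Quillen--Lichtenbaum comparison in $K$-theory and the homotopy
fixed point theorem. They are stated in Section~\ref{sec:prelim}.

No result of \cite{KSW} is used in the proofs, but several ideas are taken
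from it. These are the use of comparison spectra and their homotopy fixed
points, the passage from Witt groups to Grothendieck--Witt groups by
multiplication by $z$, the number $f$, the proof of Lemma~\ref{truncated}, and
the reduction of Brumfiel's theorem to henselian local rings.
Proposition~\ref{transfer} is a quantitative form of the usual proof of the
localization theorem \cite{Seg}, and restriction to the skeleta of $S^\infty$
is a standard device \cite{AS}. The new step is Lemma~\ref{key}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes definitions
and quotes the results we need. Part (b) is proved in Section~\ref{sec:fixed}.
In Section~\ref{sec:Brumfiel} we show that the algebraic and topological
theories agree once $z$ is inverted, and in Section~\ref{sec:mod2} we bound
their difference mod $2^\nu$. These two results are combined in
Section~\ref{sec:exponents} to give (a) and (c).

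\begin{notations}
Varieties are quasi-projective schemes over $\R$. An abelian group \emph{has
exponent $e$} if it is killed by $e$. Two groups of order $2$ occur: $G$ acts
on spaces, for example on $V_\C$ by conjugation, while $C_2$ acts on spectra by
duality. Both act on $S^n$ antipodally. We write $M/q$ for the cofiber of
multiplication by $q$ on a spectrum $M$. Numbered references to \cite{KSW} are
to the arXiv version.
\end{notations}

\section{Algebraic and Real Hermitian $K$-theory}\label{sec:prelim}

This section contains no new results. We consider $\eps$-symmetric forms, and
usually leave $\eps$ out of the notation.

For a variety $V$, let $\bbK(V)$ and $\GW(V)$ be the non-connective $K$-theory
and Grothendieck--Witt spectra, with homotopy groups $K_n(V)$ and $GW_n(V)$.
In the notation of \cite[\S8]{Sch}, $\GW$ is $\GW^{[0]}$ if $\eps=1$ and
$\GW^{[2]}$ if $\eps=-1$.

For a compact $G$-space $X$, let $\KR(X)$ and $\GR(X)$ be the Bott periodic
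topological $K$-theory and Hermitian $K$-theory \cite{Kar} of the Banach algebra
of equivariant functions $X\to\C$, with the trivial involution. Thus $KR_0(X)$
and $GR_0(X)$ are the Grothendieck groups of Real vector bundles on $X$ and of
nondegenerate $\eps$-symmetric forms on them. These are representable
$G$-equivariant cohomology theories, and as such they extend to non-compact
spaces. By a \emph{Real space} we mean a finite dimensional $G$-CW complex. The
space $V_\C$ is a Real space of dimension $2\dim V$, and it is $G$-homotopy
equivalent to a finite complex \cite[1.6]{KW}.

The Witt group $W(V)$ is the cokernel of the hyperbolic map $H:K_0\to GW_0$, and
the co-Witt group $W'(V)$ is the kernel of the forgetful map $F:GW_0\to K_0$.
The groups $WR(X)$ and $WR'(X)$ are defined likewise.

Passing from algebraic to topological bundles gives a natural square
\begin{equation}\label{square}
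\begin{gathered}
\xymatrix{\GW(V)\ar[r]\ar[d]&\GR(V_\C)\ar[d]\\
\bbK(V)^{hC_2}\ar[r]&\KR(V_\C)^{hC_2},}
\end{gathered}
\end{equation}
compatible with tensor products; see \cite[\S\S7, 8, 10]{Sch}. Let $\GW^c(V)$
and $\bbK^c(V)$ be the fibers of $\GW(V)\to\GR(V_\C)$ and
$\bbK(V)\to\KR(V_\C)$, and put $GW^c_n(V)=\pi_n\GW^c(V)$. Then $\bbK^c(V)$ is a
$\bbK(\R)$-module in spectra with $C_2$-action, and \eqref{square} yields a map
of $\GW(\R)$-modules $\GW^c(V)\to\bbK^c(V)^{hC_2}$. Here and below, the rings
$\GW(\R)$ and $\bbK(\R)$ are taken with $\eps=1$.

In $GW_0(\R)$, set $z=\form1-\form{-1}$ and $h=\form1+\form{-1}=2-z$. We have
\begin{equation}\label{z}
z^2=2z,\qquad zH(x)=0,\qquad F(zx)=0,\qquad hx=HF(x).
\end{equation}
In particular $z$ acts as $2$ on Witt groups and on co-Witt groups, and every
multiple of $z$ lies in the co-Witt group.

Suppose that $G$ acts trivially on $Y$ and that $\eps=1$. Splitting forms into
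positive and negative parts gives $GR_*(Y)=KO_*(Y)\otimes GW_0(\R)$, and the
hyperbolic classes are the multiples of $h$. Hence
\begin{equation}\label{trivial}
\begin{gathered}
WR(Y)=GR_0(Y)/h=KO(Y),\qquad WR'(Y)=z\,GR_0(Y),\\
GR_*(Y)[1/z]=KO_*(Y)[1/2].
\end{gathered}
\end{equation}
The map $\rho$ is restriction from $V_\C$ to $Y=V_\R$.

Here are the two theorems on which everything rests.

\begin{theorem}\label{QL}
\textup{(a) (Suslin \cite{Sus})} The map $\bbK(\R)/q\to\KO/q$ is bijective on
$\pi_j$ for all $j\ge0$ and all $q\ge 2$.

\textup{(b) (Karoubi--Weibel \cite{KW}, Rosenschon--{\O}stv{\ae}r \cite{RO};
see also \cite{HV})} Let $V$ be smooth of dimension at most $d$, where $d\ge2$.
Then $\bbK(V)/2\to\KR(V_\C)/2$ is bijective on $\pi_j$ for $j\ge d-1$ and
injective for $j=d-2$.
\end{theorem}

\begin{theorem}\label{HFP}
Let $\eps=\pm1$.

\textup{(a) (Berrick--Karoubi--Schlichting--{\O}stv{\ae}r
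\cite[2.2, 2.6]{BKOS})} For every variety $V$, the map
$\GW(V)\to\bbK(V)^{hC_2}$ is an equivalence mod $2$.

\textup{(b) (Berrick--Karoubi \cite[7.3--7.5]{BK})} The same holds for the
topological fields $\R$ and $\C$. That is, $\GR(X)\to\KR(X)^{hC_2}$ is an
equivalence mod $2$ when $X$ is a point or $X=G$.
\end{theorem}

Part (b) of Theorem \ref{HFP} is stated in \cite{BK} for the underlying spaces.
The version for spectra follows, because both sides are Bott periodic.

\section{Exponents for restriction to the fixed points}\label{sec:fixed}

In this section we prove part (b) of the Main Theorem, for an arbitrary Real
space. We take $\eps=1$.

Let $r=2^{f(n)}$. By the Hurwitz--Radon construction \cite[\S5]{ABS}, there are
pairwise anticommuting matrices $J_1,\dots,J_n\in O(r)$ with $J_i^2=-1$. The
formula $A(x)=x_0+x_1J_1+\dots+x_nJ_n$ therefore defines a map
\begin{equation}\label{HR}
A:S^n\to O(r)\qquad\text{with}\qquad A(-x)=-A(x).
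\end{equation}
The matrix $iA(x)$ is a Real automorphism of $S^n\times\C^r$, and
$(iA)^t(iA)=-1$. It is thus an isometry $r\form1\cong r\form{-1}$, so $rz=0$ in
$GR_0(S^n)$.

\begin{proposition}\label{transfer}
Let $X$ be a Real space with $\dim(X-X^G)\le n$. There is a $GW_0(\R)$-linear
map $t:GR_*(X^G)\to GR_*(X)$ whose two composites with the restriction map are
both multiplication by $2^{f(n)}z$. In particular,
$GR_*(X)[1/z]\cong KO_*(X^G)[1/2]$.
\end{proposition}

\begin{proof}
Put $Y=X-X^G$. The double cover $Y\to Y/G$ is classified by a map to $\RP^n$,
because $Y/G$ is paracompact of dimension at most $n$. So there is a $G$-map
$Y\to S^n$, and $2^{f(n)}z$ vanishes in $GR_0(Y)$. Choose a lift
$\tau\in GR_0(X,Y)$ of $2^{f(n)}z\in GR_0(X)$. Let $N$ be an invariant open
neighborhood of $X^G$ which deformation retracts equivariantly onto $X^G$.
Using excision, define $t$ as the composite
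\[
GR_*(X^G)\cong GR_*(N)\map{\tau}GR_*(N,N\cap Y)\cong GR_*(X,Y)\to GR_*(X).
\]
Both composites with restriction are multiplication by the image of $\tau$ in
$GR_0(X)$, which is $2^{f(n)}z$. The last assertion now follows from
\eqref{trivial}.
\end{proof}

\begin{theorem}\label{WR-KO}
Let $X$ be a Real space with $\dim(X-X^G)\le n$. The kernels and cokernels of
$WR(X)\to WR(X^G)=KO(X^G)$ and of $WR'(X)\to WR'(X^G)$ have exponent
$2^{f(n)+1}$.
\end{theorem}

\begin{proof}
The map $t$ preserves multiples of $h$ and multiples of $z$. By \eqref{z} and
\eqref{trivial}, it therefore induces maps $WR(X^G)\to WR(X)$ and
$WR'(X^G)\to WR'(X)$. Since $z$ acts as $2$ on these groups, all the composites
with restriction are multiplication by $2^{f(n)+1}$.
\end{proof}

Taking $X=V_\C$ and $n=2d$ proves part (b) of the Main Theorem.

\begin{remark}
The exponent cannot be lowered in general, even for free actions: $f(1)=1$,
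while $WR(S^1)\cong\Z/4$ by \cite[\S3]{KW2}. Thus the exponent $2^{f(n)}$
asserted for free actions in \cite[7.2]{KSW} is too small by a factor of $2$.
That assertion is used there to deduce Theorem~\ref{WR-KO}. The map $t$ gives
the theorem without it.
\end{remark}

\section{Brumfiel's theorem, revisited}\label{sec:Brumfiel}

Our aim in this section is the following form of Brumfiel's theorem.

\begin{theorem}\label{Brumfiel}
For every variety $V$ and $\eps=\pm1$, we have $GW^c_*(V)[1/z]=0$.
\end{theorem}

We first recall the effect of inverting $z$. The Bott sequence
\cite[8.11]{Sch} is
\[
\cdots\to K_n\map{H}GW^{[i]}_n\map{\eta}GW^{[i-1]}_{n-1}\map{F}K_{n-1}\to\cdots,
\]
where $\eta\in GW^{[-1]}_{-1}(\R)$. As $z$ kills $K_*$, inverting $z$ makes
$\eta$ invertible. The cokernel of $H:K_0\to GW_0^{[i]}$ is Balmer's Witt group
$W^i$, so for $\eps=1$ we obtain
\begin{equation}\label{Balmer}
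GW_n(V)[1/z]\cong GW_0^{[-n]}(V)[1/z]=W^{-n}(V)[1/2].
\end{equation}
Moreover $GW^{[i]}$ is $4$-periodic in $i$. After inverting $z$, multiplication
by $\eta^2$ thus exchanges the two signs $\eps$, and multiplication by $\eta^4$
shifts the degree by $4$. So we may assume that $\eps=1$. By
Proposition~\ref{transfer}, we must then show that
\[
\gamma_n:GW_n(V)[1/z]\to KO_n(V_\R)[1/2]
\]
is bijective for all $n$. We will check this locally for the Nisnevich topology.

The first lemma is a rigidity property of the target. It is a geometric version
of a familiar fact about real spectra of henselian rings \cite[II.2.4]{ABR}.

\begin{lemma}\label{rigid}
Let $Z$ be a closed subvariety of an affine variety $U$. There are an affine
\'etale $U'\to U$ and a lift $Z\to U'$ of the inclusion, such that
$KO_*(U_\R)\to KO_*(U'_\R)$ factors as
\[
KO_*(U_\R)\to KO_*(Z_\R)\map{s}KO_*(U'_\R),
\]
where $s$ is a section of the restriction map $KO_*(U'_\R)\to KO_*(Z_\R)$.
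\end{lemma}

\begin{proof}
Embed $U$ as a closed subvariety of affine space. By \cite[2.7]{DK}, $Z_\R$ is a
deformation retract of an open semialgebraic neighborhood $N\subset U_\R$. Let
$p$ be the sum of the squares of a finite set of generators of the ideal of $Z$.
Then $1/p$ is a continuous semialgebraic function on the closed set $U_\R-N$, so
it is bounded there by some $c(1+|x|^2)^j$ \cite[2.6.2]{BCR}. The regular
function $g=c(1+|x|^2)^jp$ vanishes on $Z$, and $g\ge1$ on $U_\R-N$. Put
\[
U'=\Spec\ \cO(U)[y,y^{-1}]/(y^2-1+g).
\]
This is \'etale over $U$, and $y=1$ defines a lift of $Z$. At real points of
$U'$ we have $g=1-y^2<1$, so $U'_\R$ maps into $N$. Take $s$ to be the map
$KO_*(Z_\R)\cong KO_*(N)\to KO_*(U'_\R)$.
\end{proof}

\begin{lemma}\label{field}
Let $Z$ run through the nonempty affine open subsets of an integral variety with
function field $\kappa$. Then $\varinjlim KO_n(Z_\R)[1/2]$ vanishes if
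$4\nmid n$, and $\gamma_0$ induces an isomorphism
$W(\kappa)[1/2]\cong\varinjlim KO_0(Z_\R)[1/2]$.
\end{lemma}

\begin{proof}
Let $e=\dim Z$. By semialgebraic triangulation, $Z_\R$ is a finite disjoint
union of open simplices of dimension at most $e$. The Zariski closure of those
of dimension less than $e$ is a proper closed subset of $Z$
\cite[\S\S2.8, 9.2]{BCR}. So there is a smaller $Z'$ whose real points lie in
the union of the open $e$-simplices, a space with contractible components. A
class on $Z_\R$ which vanishes at every point therefore vanishes on $Z'_\R$.
Consequently
\[
\varinjlim KO_n(Z_\R)[1/2]=\varinjlim H^0(Z_\R,KO_n[1/2]).
\]
This is zero if $4\nmid n$. For $n=0$, the map from $W(\kappa)[1/2]$ sends a
form to its signature function.

Suppose that $\form{a_1,\dots,a_s}$, with $a_j\in\cO(Z)^\times$, has signature
zero on $Z_\R$. By the Artin--Lang theorem \cite[4.1.2]{BCR}, any pattern of
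signs of the $a_j$ which occurs for an ordering of $\kappa$ occurs at a real
point of $Z$. So the form has signature zero for every ordering, and it is
$2$-primary torsion by Pfister's local-global principle \cite[VIII.3.2]{Lam}.
This proves injectivity.

A connected component of $Z_\R$ is semialgebraic, so it is defined by sign
conditions on finitely many nonzero functions $a_1,\dots,a_s$. After these are
inverted, it becomes a disjoint union of sets $\{\pm a_1>0,\dots,\pm a_s>0\}$.
The characteristic function of such a set is $2^{-s}$ times the signature of
$\bigotimes_j\form{1,\pm a_j}$. This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Brumfiel}]
The functor $\GW$ takes elementary Nisnevich squares to homotopy cartesian
squares \cite[\S9]{Sch}. So does $U\mapsto\GR(U_\R)$. Indeed, let $U'\to U$ be
\'etale, and an isomorphism over a closed subvariety $Z$. Then $U'_\R\to U_\R$
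is a local homeomorphism, and its section over $Z_\R$ extends to an open
neighborhood \cite[II.3.3.1]{God}. Thus $Z_\R$ has homeomorphic neighborhoods
in the two spaces, and excision applies.

A map between presheaves of spectra with this property is an equivalence if it
is bijective on the Nisnevich stalks of the homotopy presheaves
\cite[\S3.1]{MV}. So let $x$ be a point of a variety, with residue field
$\kappa$ and henselian local ring $R$. Let $(U,u)$ run through the affine
\'etale neighborhoods of $x$ with residue field $\kappa$, and let $Z_U$ be the
closure of $u$ in $U$. Then $\varinjlim\cO(U)=R$ and
$\varinjlim\cO(Z_U)=\kappa$. By \eqref{Balmer}, the stalk of $\gamma_n$ is the
top row of the square
\[
\xymatrix{W^{-n}(R)[1/2]\ar[r]\ar[d]&\varinjlim KO_n(U_\R)[1/2]\ar[d]\\
W^{-n}(\kappa)[1/2]\ar[r]&\varinjlim KO_n((Z_U)_\R)[1/2].}
\]
The right map is bijective by Lemma~\ref{rigid}. If $4\nmid n$, the groups on
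the left vanish because the rings are local \cite[5.6]{Bal}, and those on the
right vanish by Lemma~\ref{field}. If $n=0$, the left map is bijective because
$R$ is henselian \cite[Satz 3.3]{Kne}, and the bottom map is bijective by
Lemma~\ref{field}. The remaining degrees follow on multiplying by powers of the
unit $\eta^4$.
\end{proof}

\section{Exponents for homotopy fixed points}\label{sec:mod2}

We now work with coefficients mod $q=2^\nu$. The goal is
Proposition~\ref{modq}, which will follow from two lemmas.

\begin{lemma}\label{truncated}
If $\dim V\le d$ and $d\ge2$, then $\pi_j(\bbK^c(V)/q)=0$ for $j>d-3$.
\end{lemma}

\begin{proof}
It is enough to treat $q=2$. For smooth $V$ this is Theorem~\ref{QL}(b). In
characteristic zero, $\bbK/2$ agrees with homotopy $K$-theory mod $2$
\cite{Wei}, so it ignores nilpotents and satisfies descent for abstract blow-ups
\cite{Hae}. The same holds for $\KR$, by excision. So we may assume that $V$ is
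reduced. Choose a resolution $V'\to V$ which is an isomorphism outside
$Z\subset V$, where $Z$ and its preimage $Z'$ have smaller dimension than $V$.
The fibration sequence
\[
\bbK^c(V)/2\to\bbK^c(V')/2\times\bbK^c(Z)/2\to\bbK^c(Z')/2
\]
gives the result, by induction on $\dim V$ with $d$ fixed.
\end{proof}

\begin{lemma}\label{key}
Let $M$ be a $\bbK(\R)$-module in spectra with $C_2$-action, and suppose that
$\pi_j(M/q)=0$ for $j>n$. If $n\ge0$, then $2^{f(n)}z$ kills
$\pi_i(M^{hC_2}/q)$ for all $i\ge0$. If $n=-1$, these groups are zero.
\end{lemma}

\begin{proof}
For a spectrum $E$ with $C_2$-action, write $E^{(n)}=\Map_{C_2}(S^n_+,E)$. The
space $EC_2=S^\infty$ is obtained from $S^n$ by attaching free cells of
dimension greater than $n$. So the fiber of $M^{hC_2}/q\to M^{(n)}/q$ has no
homotopy in degrees $i\ge0$, and
\[
\pi_i(M^{hC_2}/q)\to\pi_i(M^{(n)}/q)\quad\text{is injective for }i\ge0.
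\]
This settles the case $n=-1$, where $S^n$ is empty. For $n\ge0$, the target is a
module over the ring $\Lambda=\pi_0\bbK(\R)^{(n)}$, and like any mod $q$
homotopy group it is killed by $q^2$. It therefore suffices to show that the
image of $2^{f(n)}z$ in $\Lambda$ is divisible by $q^2$.

By Theorem~\ref{QL}(a), the fiber of $\bbK(\R)/q^2\to\KO/q^2$ has no homotopy in
degrees $\ge0$. By induction over the cells of $S^n$, the same is true after
applying $(-)^{(n)}$. Hence we have injections
\[
\Lambda/q^2\Lambda\hookrightarrow\pi_0(\bbK(\R)^{(n)}/q^2)
\hookrightarrow\pi_0(\KO^{(n)}/q^2),
\]
and it suffices to show that $2^{f(n)}z=0$ in $\pi_0\KO^{(n)}$.

The spectrum $\KO$ can be built from Euclidean spaces and isometries, on which
duality acts trivially. In this model a form is given by an orthogonal
involution, and its homotopy fixed point is the corresponding representation of
$C_2$. Thus $\pi_0\KO^{(n)}=KO(\RP^n)$, and $z$ maps to $1-L$, where $L$ is the
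Hopf line bundle. The map \eqref{HR} is a trivialization of the sum of
$2^{f(n)}$ copies of $L$, so $2^{f(n)}(1-L)=0$.
\end{proof}

For a variety of dimension $d$, define $\zeta\in GW_0(\R)$ by
\[
\zeta=1\quad\text{if }d\le2,\qquad\qquad
\zeta=2^{f(d-3)}z\quad\text{if }d\ge3.
\]
In both cases $\zeta z=2^kz$, and $\zeta$ acts as $2^k$ on Witt groups.

\begin{proposition}\label{modq}
For $\eps=\pm1$ and all $i\ge0$, the element $\zeta$ kills
$\pi_i(\GW^c(V)/q)$.
\end{proposition}

\begin{proof}
The map $\GR(X)\to\KR(X)^{hC_2}$ is a map of equivariant cohomology theories.
By Theorem~\ref{HFP}(b) it is an equivalence mod $q$ on the two orbits. By
induction on cells it is one on every finite $G$-complex, and hence on $V_\C$.
With Theorem~\ref{HFP}(a), this shows that both vertical maps of \eqref{square}
are equivalences mod $q$. Therefore
\[
\GW^c(V)/q\simeq\bbK^c(V)^{hC_2}/q.
\]
By Lemma~\ref{truncated}, we may apply Lemma~\ref{key} to $M=\bbK^c(V)$ with
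$n=\max(d,2)-3$.
\end{proof}

\section{Exponents for the comparison map}\label{sec:exponents}

It remains to pass to integral coefficients, and then to Witt groups. We fix $V$
and $\eps$, and abbreviate $GW_i^c(V)$ to $GW_i^c$.

\begin{lemma}\label{integral}
The element $2^kz$ kills $GW^c_0$ and $GW^c_{-1}$. Moreover,
$\zeta\,GW^c_0\subset q\,GW^c_0$ for every power $q$ of $2$.
\end{lemma}

\begin{proof}
Consider the universal coefficient sequences
\[
0\to GW_i^c/q\to\pi_i(\GW^c(V)/q)\to\{a\in GW^c_{i-1}:qa=0\}\to0
\]
for $i=0,1$. By Proposition~\ref{modq}, $\zeta$ kills the middle terms. This
gives the second assertion. It also shows that $\zeta$ kills the $2$-primary
torsion of $GW^c_0$ and $GW^c_{-1}$. Now let $a$ lie in either group. By
Theorem~\ref{Brumfiel}, $z^ja=2^{j-1}za$ vanishes for some $j\ge1$. So $za$ is
$2$-primary torsion, and $2^kza=\zeta za=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
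Part (b) was proved in Section~\ref{sec:fixed}, and (c) follows from (a) and
(b). To prove (a), we use \eqref{z} and the exact sequence
\[
GW^c_0\map{u}GW_0(V)\map{\beta}GR_0(V_\C)\to GW^c_{-1}.
\]
A bar will denote the class of an element in the Witt group.

\emph{Cokernels.} Let $y\in GR_0(V_\C)$. By Lemma~\ref{integral},
$2^kzy=\beta(x)$ for some $x$. Then $2^{k+1}\bar y=\theta(\bar x)$. If $y$ lies
in $WR'(V_\C)$, then $2^{k+2}y=2^kz^2y=\beta(zx)$, and $zx$ lies in $W'(V)$.

\emph{Kernels.} If $x\in W'(V)$ and $\beta(x)=0$, then $x$ lies in the image of
$u$, so $2^{k+1}x=2^kzx=0$.

Finally, let $I$ be the image of $GW^c_0$ in $W(V)$. The first assertion of
Lemma~\ref{integral} gives $2^{k+1}I=0$. The second, with $q=2^{k+1}$, then
gives $2^kI=\zeta I\subset qI=0$. If $\theta(\bar x)=0$, then $\beta(x)$ is
hyperbolic, so $\beta(zx)=0$. Hence $2\bar x\in I$, and $2^{k+1}\bar x=0$.
\end{proof}

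\begin{remark}
Let $n\ge0$, and let $W_n$ and $WR_n$ be the cokernels of the hyperbolic maps in
degree $n$. Applying Lemma~\ref{key} to $\Omega^n\bbK^c(V)$, the same proof shows
that the kernel and cokernel of $W_n(V)\to WR_n(V_\C)$ have exponent
$2^{k(d-n)+1}$. For $n\ge d-2$ this is the exponent $2$ of \cite[8.2]{KSW}.
\end{remark}

\end{document}
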